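\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\dist}{\delta}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}

\title{Exact Rational-Weighted Shortest Paths by Precision Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the edge weights of a graph are fractions with $O(\log n)$-bit numerators and
denominators, a single distance may take $\Omega(n)$ bits to write down. Karczmarz, Nadara,
and Soko{\l}owski showed that for non-negative weights an exact shortest paths tree can
nevertheless be found in near-linear time on the word RAM. Their algorithm is Monte Carlo
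randomized and rests on a hierarchy of dynamic data structures.

We give a short proof of their theorem, and the resulting algorithm is deterministic.
It maintains a subgraph of nearly tight edges and doubles the precision $O(\log n)$ times.
Short cycles of nearly tight edges have weight exactly zero, so after a change of prices
only few edges require long arithmetic. The tools used are one run of Dijkstra's algorithm,
breadth-first ball growing, a balanced search tree, and fast integer arithmetic.

As an application, we solve the problem with negative weights in randomized
$\Ot((n+m)\sqrt n)$ time. The previous bound was $\Ot(n^{2.5})$.
\end{abstract}

\section{Introduction}

Dijkstra's algorithm~\cite{Dijkstra59} solves the single-source shortest paths (SSSP) problem
in near-linear time, provided that path lengths can be added and compared at unit cost.
On the real RAM this holds by definition. On the word RAM with $O(\log n)$-bit words it holds
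if the weights are integers that fit in a word.

\paragraph{Rational data.}
Call a rational number \emph{short} if its numerator and its denominator each fit in a word.
Short weights take about as little space as integer ones, but their sums do not.
The denominator of a path length grows with the number of edges, and two paths can differ in
length by as little as $2^{-\widetilde\Omega(n)}$~\cite{KNS24}. Both exact arithmetic and
sufficiently precise rounding therefore slow Dijkstra's algorithm down by a factor of about $n$.
Even listing all the distances can take quadratic time, so the output we ask for is a
shortest paths tree.

\paragraph{The known solution.}
Karczmarz, Nadara, and Soko{\l}owski~\cite{KNS24} proved that such a tree can be computed
in $\Ot(n+m)$ time with high probability (w.h.p.) if the weights are short and non-negative.
They keep Dijkstra's algorithm and answer its comparisons online. Their data structure has one
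level for each set in a chain of random hitting sets. Every level recovers fractions from
approximations using continued fractions, and maintains a sparse cover of a growing
``similarity graph'' using exponential start time clustering and Even--Shiloach trees.
We know of no other proof of the theorem. This suggests the following question.
\begin{quote}
\centering
\textit{Can rational-weighted SSSP be solved exactly in near-linear time\\
by static and deterministic means?}
\end{quote}

\subsection{Our contribution}

We show that it can. The following is the main theorem of~\cite{KNS24}, with the
randomization removed.

\begin{theorem}\label{t:main}
Given a digraph with $n$ vertices, $m$ edges and non-negative short rational weights, and a
source $s$, a shortest paths tree from $s$ can be computed on the word RAM deterministically
in $\Ot(n+m)$ time.
\end{theorem}

The whole proof is in Sections~\ref{s:prelims} and~\ref{s:nonneg}. It needs no hitting sets,
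continued fractions, or dynamic graph algorithms, and it quotes only textbook results.
It does not yield the online comparison structure of~\cite{KNS24}, which we bypass.

The same proof handles acyclic graphs with weights of either sign. From this we derive a
stronger form of the second theorem of~\cite{KNS24}, whose time bound is $\Ot(n^{2.5})$.

\begin{theorem}\label{t:neg}
Given a digraph with short rational weights and a source $s$, one can in $\Ot((n+m)\sqrt n)$
time either compute a shortest paths tree from $s$ or report that there is a negative cycle.
The algorithm is Monte Carlo randomized and correct w.h.p.
\end{theorem}

Theorem~\ref{t:neg} is proved in Section~\ref{s:neg} and plays no part in the proof of
Theorem~\ref{t:main}.

\subsection{Further related work}

Several of our ideas have counterparts in~\cite{KNS24}. That paper also trades higher precision
against fewer numbers, uses low-diameter clusters to turn approximate relations between fractions
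into exact ones, and replaces long comparisons by positions in a search tree. What is different
here is that we cluster the nearly tight subgraph of the input itself, offline, and use the
clusters to make most \emph{weights} vanish.

Ball growing is due to Awerbuch~\cite{Awerbuch85}. Reweighting by prices is
classical~\cite{Johnson77}, as are scaling~\cite{Gabow85} and the permanent removal of edges of
large reduced cost~\cite{Tardos85}. In Section~\ref{s:neg} we chain acyclic graphs obtained from
directed low-diameter decompositions. Haeupler, Jiang, and Saranurak~\cite{HJS26} use a
construction of this kind to preserve distances approximately.

For real weights of either sign, Hair, Li, Li, and Zhang~\cite{HLLZ26} recently obtained an
$m^{1+o(1)}$-time algorithm. That bound counts operations on reals at unit cost, so it does not
directly apply to our setting. We do not know whether it can be matched for rational weights
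on the word RAM.

\section{Preliminaries}\label{s:prelims}

Let $G=(V,E)$ be a digraph with weights $w$ and source $s$. Parallel edges are allowed.
Unless stated otherwise, $G$ has no negative cycle and all its vertices are reachable from $s$;
unreachable vertices can be deleted in linear time. When we delete or contract parts of the input,
$n$ and $m$ keep their original values and serve as upper bounds.

\paragraph{Slack.}
Let $\dist(v)$ be the distance from $s$ to $v$. The \emph{slack} of an edge $uv$ is
\[
  \sigma(uv)=\dist(u)+w(uv)-\dist(v)\ \ge\ 0,
\]
and the edge is \emph{tight} if its slack is zero. For another weight function $c$ we write
$\dist_c$ and $\sigma_c$. An \emph{undirected walk} may traverse edges in either direction.
In a \emph{signed} sum along such a walk, the edges traversed backwards are counted with a minus
sign. The following facts are immediate by telescoping.
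\begin{itemize}
\item[(S1)] The weight of a directed $s\to v$ walk is $\dist(v)$ plus the sum of its slacks.
Hence the shortest paths trees are exactly the spanning out-trees from $s$ made of tight edges,
and deleting non-tight edges changes no distance and no slack.
\item[(S2)] Along a closed undirected walk, the signed sum of weights equals the signed sum of slacks.
\item[(S3)] For any \emph{price function} $\pi:V\to\mathbb{Q}$, the \emph{reduced weights}
$w_\pi(uv)=w(uv)+\pi(u)-\pi(v)$ give the same cycle weights and the same slacks as $w$.
\end{itemize}

\paragraph{Arithmetic on the word RAM.}
Words have $\Theta(\log n)$ bits, and $\Ot(\cdot)$ hides factors polylogarithmic in the input size.
Fix a power of two $W=n^{O(1)}$ such that $W\ge 4n$ and all numerators and denominators of the
weights are less than $W$ in absolute value. Integers of $L$ bits can be added, multiplied, and
divided with remainder in $\Ot(L)$ time~\cite[Chapters 8 and 9]{GG13}.

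\begin{lemma}\label{l:sum}
Let $x$ be a signed sum of $\ell$ edge weights.
\begin{itemize}
\item[(a)] Either $x=0$ or $|x|\ge W^{-\ell}$.
\item[(b)] Given the terms and an $L$-bit integer $N$, one can compute $\ceil{Nx}$ in
$\Ot(\ell+L)$ time.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), multiplying $x$ by the product of the $\ell$ denominators gives an integer.
For (b), add the terms along a balanced binary tree, without reducing the fractions.
A sum of $j$ terms has $O(j\log W)$ bits, so each level of the tree costs $\Ot(\ell)$.
Finish with one multiplication and one division.
\end{proof}

\section{Overview of the algorithm}

We never compare two exact distances. Instead, we discard edges until only the tight ones are left.
After the phase with parameter $k$, every remaining edge has slack below $W^{-k}$.
The first phase is Dijkstra's algorithm on rounded weights. It leaves an acyclic graph, so from
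then on we may use negative reduced weights freely. Each later phase doubles $k$, and once
$k\ge 2n$ the remaining slacks must all be zero.

\paragraph{Why a phase is cheap.}
A phase computes distances with a precision of $\Ot(k)$ bits, which would normally cost $\Ot(mk)$.
However, the high precision already reached makes the graph very rigid. An undirected cycle with
fewer than $k$ edges has a signed weight so close to zero that it must be zero. We therefore split
the graph into clusters of radius $k/4$, cutting $\Ot(m/k)$ edges, and choose prices that give
reduced weight zero to \emph{all} edges inside clusters. A zero-weight edge creates no new distance
value. Thus the phase handles only $\Ot(m/k)$ different numbers of $\Ot(k)$ bits each, and
everything else is done with pointers to them.

\section{The algorithm for the non-negative case}\label{s:nonneg}

We prove the following statement. Theorem~\ref{t:main} follows from it by (S1) and a
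breadth-first search along the tight edges.

\begin{theorem}[Strengthening of Theorem~\ref{t:main}]\label{t:tight}
Let $G$ have short rational weights. If the weights are non-negative, or if $G$ is acyclic, then
the set of tight edges can be computed deterministically in $\Ot(n+m)$ time.
\end{theorem}

Progress is measured as follows.

\begin{definition}
A spanning subgraph $H$ of $G$ is \emph{$k$-accurate} if it contains all tight edges of $G$ and
$\sigma(e)<W^{-k}$ for every $e\in E(H)$.
\end{definition}

Accurate subgraphs are obtained by rounding.

\begin{lemma}\label{l:round}
Let $H$ be a spanning subgraph of $G$ containing all tight edges, let $\pi$ be any price function,
and let $N=W^{k+1}$ for an integer $k\ge1$. Give $H$ the weights $c(e)=\ceil{N w_\pi(e)}$.
Then the edges $e\in E(H)$ with $\sigma_c(e)<n$ form a $k$-accurate subgraph.
\end{lemma}
\begin{proof}
By (S1) and (S3), the slacks in $H$ under the weights $Nw_\pi$ are $N\sigma(e)$.
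Rounding up creates no negative cycle. It increases each weight by an amount in $[0,1)$, and hence
each distance by an amount in $[0,n-1]$. So $|\sigma_c(e)-N\sigma(e)|<n$ for all $e\in E(H)$.
Consequently every tight edge is kept, and every kept edge has $\sigma(e)<2n/N\le W^{-k}$.
\end{proof}

The main step is the next lemma, which allows weights of either sign.

\begin{lemma}\label{l:double}
Let $k$ be a power of two with $4\le k<2n$. Given an acyclic $k$-accurate subgraph $H$, one can
compute a $2k$-accurate subgraph $H'\subseteq H$ deterministically in $\Ot(n+m)$ time.
\end{lemma}

We first derive the theorem from it.

\begin{proof}[Proof of Theorem~\ref{t:tight}]
If the weights are non-negative, contract every strongly connected component of the subgraph of
zero-weight edges, dropping the edges inside components. Each vertex has the same distance as its
component has in the contracted graph. So an edge between components keeps its slack, and an edge
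inside a component is tight exactly if its weight is zero. We may thus assume that every directed
cycle of $G$ contains a positive edge, and hence has weight at least $1/W$. This holds vacuously if
$G$ is acyclic.

Apply Lemma~\ref{l:round} with $H=G$, $\pi=0$ and $k=4$. The rounded weights have $O(\log n)$ bits,
so $\sigma_c$ is computed in $\Ot(n+m)$ time by Dijkstra's algorithm or, in the acyclic case, by a
pass in topological order. The resulting $4$-accurate subgraph is acyclic, because by (S2) a directed
cycle in it would have weight less than $nW^{-4}<1/W$.

Now apply Lemma~\ref{l:double} $O(\log n)$ times, until the subgraph is $k$-accurate for some
$k\ge 2n$. The slack $\dist(u)+w(uv)-\dist(v)$ of a remaining edge is a signed sum of fewer than $2n$
weights and lies in $[0,W^{-2n})$. By Lemma~\ref{l:sum}(a) it is zero. So the remaining edges are
exactly the tight ones.
\end{proof}

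It remains to prove Lemma~\ref{l:double}. Section~\ref{ss:zero} provides the tools for making most
weights zero, Section~\ref{ss:dag} shows how to exploit zero weights, and Section~\ref{ss:double}
combines the two.

\subsection{Short cycles and ball growing}\label{ss:zero}

\begin{lemma}\label{l:cycle}
Let $H$ be $k$-accurate, where $k\le W$. Every closed undirected walk in $H$ with $\ell<k$ edges has
signed weight zero.
\end{lemma}
\begin{proof}
By (S2), the signed weight has absolute value at most $\ell W^{-k}<W^{1-k}\le W^{-\ell}$.
Apply Lemma~\ref{l:sum}(a).
\end{proof}

The next lemma is the standard decomposition of~\cite{Awerbuch85}. We include its proof.

\begin{lemma}\label{l:balls}
Let $r\ge1$ be an integer and $\beta=\ceil{\log_2(m+1)}/r$. Given an undirected multigraph with at
most $n$ vertices and $m$ edges, one can in $O(n+m)$ time partition its vertices into clusters, each
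spanned by a rooted tree of depth at most $r$, so that at most $\beta m$ edges join different clusters.
\end{lemma}
\begin{proof}
If $\beta\ge1$, use singletons. Otherwise, run a breadth-first search from any vertex. Let $U_i$ be
the ball of radius $i$, and let $m_i$ be the number of edges with an endpoint in $U_i$. Stop at the
first $i\ge1$ with $m_i\le(1+\beta)m_{i-1}$. If $m_0=0$, this is $i=1$. If $m_0\ge1$, then $i\le r$,
since otherwise $m_r>(1+\beta)^r\ge 2^{\beta r}>m$.

Make $U_i$ a cluster, with its breadth-first search tree. An edge leaving $U_i$ has no endpoint in
$U_{i-1}$, so there are at most $m_i-m_{i-1}\le\beta m_i$ such edges. Delete $U_i$ and its $m_i$
incident edges, and repeat on the rest of the graph. A round takes $O(|U_i|+m_i)$ time, and summing
over the rounds gives both bounds.
\end{proof}

\subsection{Acyclic graphs with few non-zero weights}\label{ss:dag}

\begin{lemma}\label{l:dag}
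Let $H$ be an acyclic digraph with at most $n$ vertices and $m$ edges, in which $s$ reaches every vertex.
Let $c$ assign integer weights of at most $L$ bits to $t$ listed edges, and weight zero to all others.
Then the edges with $\sigma_c(e)<n$ can be found in $\Ot(n+m+(t+1)L)$ time.
\end{lemma}
\begin{proof}
All numbers below have $O(L+\log n)$ bits. We store them, without duplicates, in a balanced search tree
with parent pointers and subtree sizes, and refer to a number by a pointer to its node. Inserting a
number, or locating it if already present, takes $\Ot(L)$ time. Two stored numbers can be compared in
$\Ot(1)$ time without reading them, by computing the ranks of their nodes.

Insert $\dist_c(s)=0$ and visit the other vertices $v$ in topological order. For each edge $uv$, obtain
a pointer to $x(uv)=\dist_c(u)+c(uv)$: if $uv$ is listed, compute the sum and insert it; otherwise copy
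the pointer to $\dist_c(u)$. Then find $\dist_c(v)=\min_{uv}x(uv)$ by comparing ranks.

At the end, the tree holds at most $t+1$ numbers. For each of these numbers $y$, insert $y+n$ and record
a pointer to it at $y$. The condition $\sigma_c(uv)<n$ says that $x(uv)<\dist_c(v)+n$, and this is now
one comparison of ranks. In total we make at most $2(t+1)$ insertions and $O(m)$ comparisons of ranks.
\end{proof}

\subsection{Doubling the precision}\label{ss:double}

\begin{proof}[Proof of Lemma~\ref{l:double}]
Apply Lemma~\ref{l:balls} with $r=k/4$ to $H$, ignoring directions. The number of edges between
clusters is $t=\Ot(m/k)$. Define $\pi(v)$ as the signed weight of the tree path to $v$ from the root
of its cluster. We do not compute these prices. For every edge $uv$ of $H$,
\[
  w_\pi(uv)=\pi(u)+w(uv)-\pi(v)
\]
is a signed sum of at most $2r+1<k$ weights. If $u$ and $v$ lie in the same cluster, it is the signed
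weight of the closed walk that goes from the root to $u$, along $uv$, and back to the root.
In that case $w_\pi(uv)=0$ by Lemma~\ref{l:cycle}.

Let $c(e)=\ceil{W^{2k+1}w_\pi(e)}$. This is zero inside the clusters. For each of the $t$ other edges,
read off the two tree paths and compute $c(e)$ in $\Ot(k)$ time by Lemma~\ref{l:sum}(b). These values
have $L=O(k\log W)$ bits. Use Lemma~\ref{l:dag} to find the subgraph $H'$ of edges with $\sigma_c(e)<n$.
By Lemma~\ref{l:round}, $H'$ is $2k$-accurate. The total time is $\Ot(n+m+(t+1)k)$, which is
$\Ot(n+m)$ since $tk=\Ot(m)$ and $k<2n$.
\end{proof}

This completes the proof of Theorems~\ref{t:tight} and~\ref{t:main}.

\section{Negative weights and negative cycle detection}\label{s:neg}

We prove Theorem~\ref{t:neg} by a reduction to the acyclic case of Theorem~\ref{t:tight}.
We use two results of Bernstein, Nanongkai, and Wulff-Nilsen.

\begin{theorem}[{\cite[Theorem 1.1 and Lemma 1.2]{BNW22}}]\label{t:bnw}
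Consider a digraph with $n$ vertices and $m$ edges.
\begin{itemize}
\item[(a)] For integer weights of absolute value $n^{O(1)}$, a Las Vegas algorithm returns a shortest
paths tree or a negative cycle in $\Ot(n+m)$ time w.h.p.
\item[(b)] For any integer $D\ge1$, one can sample in $\Ot(n+m)$ time a set $F$ of edges with two
properties. Each edge is in $F$ with probability $O(\log^2 n/D+n^{-10})$. If $u$ and $v$ are strongly
connected after $F$ is removed, then the original graph has a $u\to v$ path with at most $D$ edges.
\end{itemize}
\end{theorem}

First add edges of weight $2nW$ from $s$ to all other vertices, and then enlarge $W$ accordingly.
Now every vertex is reachable and $m\ge n-1$. No negative cycle is created, and no new edge lies on a
shortest path to a vertex that was already reachable. We may assume that $n$ exceeds a suitable
constant. Until the last paragraph of the section, we also assume that $G$ has no negative cycle.

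\subsection{Reaching moderate precision}

We start with ordinary bit scaling, much as in~\cite{KNS24}.

\begin{lemma}\label{l:scale}
For any integer $k\ge1$, a $k$-accurate subgraph can be computed in $\Ot(mk)$ time w.h.p.
\end{lemma}
\begin{proof}
Let $c_j=\ceil{2^jw}$, with distances $\dist_j$ and slacks $\sigma_j$ in $G$, and let $H_j$ consist of the
edges with $\sigma_j(e)<n$. By Lemma~\ref{l:round}, $H_j$ is $k$-accurate when $2^j=W^{k+1}$, that is,
for some $j=O(k\log n)$. We compute $H_j$ and the slacks $\sigma_j$ of its edges for $j=0,1,\ldots$
in turn. For $j=0$ this is one call to Theorem~\ref{t:bnw}(a).

We have $c_{j+1}=2c_j-b_j$ with $b_j(e)\in\{0,1\}$, and long division yields the successive bits $b_j(e)$
in constant time each. Hence $2\dist_j-(n-1)\le\dist_{j+1}\le2\dist_j$, and so
$\sigma_{j+1}\ge2\sigma_j-n$. It follows that $H_{j+1}\subseteq H_j$. In particular, $H_j$ contains all
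edges that are tight for $c_{j+1}$, so $\sigma_{j+1}$ can be computed within $H_j$. Reducing $c_{j+1}$ by
the prices $2\dist_j$ gives the weights $2\sigma_j-b_j$, which on $H_j$ lie in $[-1,2n]$.
By (S3), one call to Theorem~\ref{t:bnw}(a) with these weights gives $\sigma_{j+1}$ on $H_j$.
\end{proof}

\subsection{Reduction to the acyclic case}

\begin{proof}[Proof of Theorem~\ref{t:neg}]
Let $D=\ceil{\sqrt n}$. Compute a $(2D+2)$-accurate subgraph $H$ by Lemma~\ref{l:scale}, and note that
$2D+2\le W$.

\paragraph{One layer.}
Sample $F$ by applying Theorem~\ref{t:bnw}(b) to $H$. In each strongly connected component $C$ of $H-F$,
choose a root $x$. For $v\in C$, let $P_v$ be an $x\to v$ path in $H$ with at most $D$ edges. By
Lemma~\ref{l:cycle}, every edge $uv$ of $H[C]$ has weight $w(P_v)-w(P_u)$. Thus the weight of a directed
walk in $H[C]$ depends only on its endpoints.

Build an acyclic graph, called a \emph{layer}, on two copies $v^{\vin},v^{\vout}$ of each vertex $v$.
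For each component $C$ with root $x$, put a spanning in-tree of $H[C]$ rooted at $x$ on the in-copies and a
spanning out-tree of $H[C]$ rooted at $x$ on the out-copies, and add a zero-weight edge $x^{\vin}x^{\vout}$.
For each edge $uv$ of $H-F$ between different components, add $u^{\vout}v^{\vin}$. Copies of edges keep
their weights. For every $a\to b$ path in $H-F$, including a one-vertex path, the layer has an
$a^{\vin}\to b^{\vout}$ path of the same weight: replace the part inside each component by the route
through its root.

\paragraph{Chaining the layers.}
There is an integer $\ell=\Theta(\sqrt n/\log^2n)$ such that any fixed $\ell$ edges all avoid $F$ with
probability at least $1/2$. Let $g=\ceil{(\gamma+2)\log_2n}$ for a constant $\gamma>0$. Form an acyclic
graph $A$ from a sequence of $g\ceil{n/\ell}$ independent layers, joining each $v^{\vout}$ to $v^{\vin}$ in
the next layer by a zero-weight edge. Its source is $s^{\vin}$ in the first layer. Write $v^*$ for
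$v^{\vout}$ in the last layer. The size of $A$ is $\Ot(m\sqrt n)$, and every path from the source to $v^*$
projects to an $s\to v$ walk in $G$ of the same weight.

For each $v$, fix a simple shortest $s\to v$ path, which lies in $H$, and cut it into at most
$\ceil{n/\ell}$ segments of at most $\ell$ edges. Assign the $i$-th segment to the $i$-th block of $g$
consecutive layers. With probability at least $1-n^2 2^{-g}\ge1-n^{-\gamma}$, every segment of every path
avoids $F$ in some layer of its block. Following each segment in that layer, and crossing the other layers
by one-vertex paths, shows that $v^*$ is at distance exactly $\dist(v)$ in $A$, for all $v$.

Compute a shortest paths tree of $A$ by Theorem~\ref{t:tight}, and keep the edges on its paths to the
vertices $v^*$. Their projections to $G$ are tight by (S1), and they reach every vertex from $s$.
A breadth-first search along them gives a shortest paths tree $T$ of $G$. The total time is $\Ot(m\sqrt n)$.

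\paragraph{Detecting a negative cycle.}
As in~\cite{KNS24}, we run the algorithm on an arbitrary input and check its output. We report a negative
cycle if a step cannot be carried out, if the time bound is exceeded, or if the spanning out-tree $T$ fails
the following test. Let $d(v)$ be the weight of the path to $v$ in $T$. Build an acyclic graph with source
$s$ from $T$, a new vertex $v'$ and a zero-weight edge $vv'$ for each $v\in V$, and an edge $uv'$ of weight
$w(uv)$ for each $uv\in E$. Use Theorem~\ref{t:tight} to test whether all the edges $vv'$ are tight.
They are if and only if $d(v)\le d(u)+w(uv)$ for all $uv\in E$, which holds if and only if $G$ has no negative
cycle and $T$ is a shortest paths tree. Hence a negative cycle is always reported when there is one, and
otherwise a correct tree is returned w.h.p.
\end{proof}

\end{document}
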